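\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Infrared behavior of dipolar Bose systems near the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the infrared theory of uniform three-dimensional dipolar Bose systems to the threshold where the transverse sound velocity vanishes and the known low-temperature formulas diverge. In this region the theory acquires a two-dimensional Lorentz symmetry and contains a single marginal coupling $u$. We derive the renormalization-group equations and sum the leading logarithms in the compressibility and the spectrum. The phonon damping is calculated throughout the crossover from the Beliaev and Landau laws to the threshold regime, where for transverse modes it equals $0.0910\,u$ times the energy, with the coefficient found in closed form. Temperature corrections to the compressibility and the condensate density are also obtained. Finally, the exponent of long-wave quantum nucleation is shown to be $C/u$, and we prove that $0.93<C<3$. The upper bound implies that the uniform state decays before the running coupling has tripled, so at weak coupling the theory covers the whole range in which this state exists.
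\end{abstract}

\maketitle

\section{Introduction}

Condensates of magnetic atoms \cite{Chomaz} and polar molecules \cite{Bigagli} can be tuned to the point where the dipolar attraction cancels the short-range repulsion. The droplets observed in this regime are stabilized by quantum fluctuations, which are usually described by the one-loop energy of Refs.~\cite{Schutzhold,Lima}.

The infrared structure of the uniform system beyond this approximation was established by Pastukhov \cite{Pastukhov}. He expressed the spectrum, damping and low-temperature corrections through the compressibility and the dipolar coupling $g_d$, provided that $\epsilon=g_d/(\partial\mu/\partial\rho)<1$. These results are not uniform in $\epsilon$. As $\epsilon\to1$ the Beliaev damping of transverse phonons diverges as $(1-\epsilon)^{-3/2}$, and the thermal depletion diverges logarithmically. Other studies have treated the Landau damping within the Bogoliubov theory \cite{Natu}, the self-consistent shift of the instability \cite{Zhang}, and the renormalization of the two-body couplings \cite{Ladovrechis}. To our knowledge the singular behavior at $\epsilon\to1$ has not been determined.

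Several ideas that we use come from related problems. Uniaxial dipolar forces raise the effective dimension of a critical theory \cite{Larkin}. A spinodal is described by a cubic field theory \cite{An}, which is marginal in six dimensions \cite{Macfarlane} and has scale-invariant instantons there \cite{McKane}. Phonons that soften in a plane occur in quantum critical elasticity \cite{Zacharias}. Recently Dutta Chowdhury, Radzihovsky and Delacr\'etaz \cite{Chowdhury} analyzed cubic interactions in isotropic solids with a vanishing sound velocity. They also noted that a cubic term is marginal for a soft plane in three dimensions, and left that case open. Their vertex couples three gradients of a displacement and differs from the one found below.

The aim of this paper is to construct the infrared theory of a dipolar Bose system in the region $1-\epsilon\ll1$, to match it to the results of Ref.~\cite{Pastukhov}, and to find where the uniform state ends.

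\section{Formulation of the model}

We consider spinless bosons of mass $m$ and mean density $\rho$, polarized along the $z$ axis, and set $\hbar=1$. The symbols ${\bf x}$, ${\bf k}$ and $\nabla$ refer to the plane normal to this axis. The pair potential consists of a short-range part and the dipolar term with Fourier transform $g_d\{3k_z^2/(k^2+k_z^2)-1\}$.

We write the Bose field as $\sqrt{\rho+n}\,e^{i\varphi}$ \cite{Popov}. At $T=0$ the exact irreducible vertices have the long-wave limits \cite{Pastukhov}
\begin{eqnarray}\label{ident}
&&D_{\varphi\varphi}=\frac{\rho}{m}(k^2+k_z^2),\qquad D_{\varphi n}=\omega,\nonumber\\
&&D_{nn}=r+\frac{3g_dk_z^2}{k^2+k_z^2},\qquad D_{nnn}=w,
\end{eqnarray}
where
\begin{equation}
r=\frac{\partial\mu}{\partial\rho}-g_d=(1-\epsilon)\frac{\partial\mu}{\partial\rho},\qquad w=\frac{\partial^2\mu}{\partial\rho^2}.
\end{equation}
When $r\to0$, the sound velocity along the dipoles tends to $v=\sqrt{3g_d\rho/m}$ and the transverse one vanishes. We must then keep the next term, $\kappa k^2$, in $D_{nn}$. We assume that $\kappa>0$, so that no roton instability intervenes, and that $w\neq0$.

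The direction-dependent part of the interaction is made local by a field $\chi$ that enters the Lagrangian as
\begin{equation}\label{chi}
in\partial_z\chi+\frac{(\nabla\chi)^2+(\partial_z\chi)^2}{6g_d}.
\end{equation}
This field appears in no anharmonic vertex, so the coefficients in Eq.~(\ref{chi}) are not renormalized. The coefficients of $n\partial_\tau\varphi$ and $(\nabla\varphi)^2$ are fixed by Eq.~(\ref{ident}).

The soft modes have $\omega\sim k_z\sim k^2$. We therefore give ${\bf k}$ weight one and give $\omega$, $k_z$, $T$ and $r$ weight two. The measure $d\tau\,dz\,d^2x$ has weight $-6$, and each of the fields $n$, $\varphi$, $\chi$ has weight two. The action is invariant under shifts of $\varphi$, rotations about $z$, reflections and time reversal. Keeping all allowed terms of weight up to six, and omitting the term linear in $n$ that fixes $\mu$, we obtain the statistical weight $e^{-S}$ with
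\begin{eqnarray}\label{S}
S&=&\int d\tau\,dz\,d^2x\Big\{in\,\partial_aA_a+\frac{\rho}{2m}(\nabla A_a)^2\nonumber\\
&&+\frac{\kappa}{2}(\nabla n)^2+\frac r2n^2+\frac w6n^3\Big\}.
\end{eqnarray}
Here $A_a=(\varphi,\chi/v)$ and $\partial_a=(\partial_\tau,v\partial_z)$.

The omitted terms, such as $n(\nabla\varphi)^2$, $n(\nabla n)^2$ and $n^4$, have weight eight or more. Apart from redefining $r$, $\kappa$ and $w$, they give corrections that are small as powers below some momentum $\Lambda$. Modes with $|k_z|\sim k$ retain a finite velocity. They contribute to $D_{nn}$ the usual hydrodynamic singularity of order $k^4\ln k$, which is also negligible beside $\kappa k^2$. Thus Eq.~(\ref{S}) governs the limit in which $k^2$, $k_z$, $\omega$, $T$ and $r$ tend to zero at fixed ratios.

The loop expansion of Eq.~(\ref{S}) is a series in
\begin{equation}\label{u}
u=\frac{\rho w^2}{16\pi^2mv\kappa^2},
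\end{equation}
as the rescaling in Sec.~\ref{decay} makes explicit. We assume that its value $u_0$ at the scale $\Lambda$ is small.

For a dilute gas with contact coupling $g$ one has $\kappa_0=1/4m\rho$, and the fluctuation energy density is \cite{Lima}
\begin{equation}\label{LHY}
\frac{8m^{3/2}\rho^{5/2}}{15\pi^2}\int_0^1ds\,(g-g_d+3g_ds^2)^{5/2}.
\end{equation}
At $g\simeq g_d=4\pi a/m$ this gives $w_0=m^4v^5/6\pi^2\rho^3$ and
\begin{equation}
u_0=\frac{1152\sqrt3}{\pi^{3/2}}(\rho a^3)^{3/2}\simeq358\,(\rho a^3)^{3/2}.
\end{equation}
In this case $\kappa_0\Lambda^2\sim\rho w_0$.

Because $w\neq0$, the uniform state is metastable at small $r$. We first study its properties and return to its decay in Sec.~\ref{decay}.

\section{Low-temperature behavior}

\subsection{Low-energy excitations}

The action (\ref{S}) is invariant under rotations of the plane $(\tau,z/v)$, with $A_a$ transforming as a vector. In real time these are Lorentz boosts that mix the superfluid phase with the potential of the dipolar field. Integrating out $A_a$ gives the density propagator
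\begin{equation}\label{G}
G=\frac{k^2}{p^2+rk^2+\kappa k^4},\quad {\bf p}=\sqrt{\frac m\rho}\,(\omega,vk_z).
\end{equation}
The loop measure is $(\rho/mv)\,d^2k\,d^2p/(2\pi)^4$. The poles of $G$ lie at
\begin{equation}\label{E}
E^2=v^2k_z^2+M_k^2,\qquad M_k^2=\frac\rho mk^2(r+\kappa k^2).
\end{equation}
It is convenient to introduce
\begin{equation}
b=\frac{\rho\kappa}{m},\qquad \xi=\sqrt{\frac\kappa r},\qquad E_*=\frac{\sqrt b}{2\xi^2}.
\end{equation}

Two statements hold at $T=0$ to all orders in $u$. First, the theory is renormalizable. A diagram with $V$ vertices and $N$ external lines has $I=(3V-N)/2$ internal lines and $I-V+1$ loops. Its degree of divergence is therefore $6(I-V+1)-2I=6-2N$. The same diagrams are generated by writing $n=\nabla\cdot{\bf s}$, where ${\bf s}$ has the propagator $\delta_{ij}/(p^2+rk^2+\kappa k^4)$. For propagators of this form the counterterms are local \cite{Anselmi}. Only $n$, $n^2$, $(\nabla n)^2$ and $n^3$ can appear, since a term linear in ${\bf p}$ is forbidden by symmetry. In particular, the term $p^2/k^2$ in $G^{-1}$ is not renormalized.

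Second, the self-energy $\Pi$ depends on $\omega$ and $k_z$ only through $p^2$. The exact complex pole $E-i\Gamma$ thus satisfies
\begin{equation}\label{boost}
(E-i\Gamma)^2=v^2k_z^2+\mathcal M^2(k)
\end{equation}
with some complex function $\mathcal M$. Hence $E\Gamma$ does not depend on $k_z$, and the lifetime of a soft phonon obeys the law of time dilation.

\subsection{Renormalization of the vertices}

The one-loop self-energy is $\Pi=\frac12w^2\int GG$. To find its logarithmic dependence on $k$, we put $r=0$ and set the external ${\bf p}$ to zero. With ${\bf q}_\pm={\bf q}\pm{\bf k}/2$ and $s=\ln(q_+^2/q_-^2)$,
\begin{equation}
\int\frac{d^2p}{(2\pi)^2}\frac{q_+^2q_-^2}{(p^2+\kappa q_+^4)(p^2+\kappa q_-^4)}=\frac1{4\pi\kappa}\frac{s}{\sinh s}.
\end{equation}
For $q\gg k$ we have $s\simeq2{\bf kq}/q^2$, and the angular average of $s/\sinh s$ is $1-k^2/3q^2+\ldots$ Consequently
\begin{equation}
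\Pi(k)-\Pi(0)=-\tfrac13u\kappa k^2\ell,\qquad \ell=\ln(\Lambda/k).
\end{equation}

The triangle diagram adds $w^3\int G^3$ to $w$. The part of $-\Pi$ linear in $r$ adds $rw^2\int G^3$ to $r$. Both corrections are fixed by
\begin{equation}\label{tri}
w^2\int G^3=\frac{\rho w^2}{mv}\int\frac{d^2q}{(2\pi)^2}\frac1{8\pi\kappa^2q^2}=u\ell .
\end{equation}
Since $\rho/m$ and $v$ do not flow, the renormalization-group equations are
\begin{eqnarray}\label{RG}
&&\frac{d\ln\kappa}{d\ell}=\frac u3,\qquad \frac{d\ln w}{d\ell}=\frac{d\ln r}{d\ell}=u,\nonumber\\
&&\frac{du}{d\ell}=\frac43u^2,
\end{eqnarray}
up to relative corrections of order $u$. Their solution is
\begin{eqnarray}\label{sol}
&&u=u_0X,\qquad \kappa=\kappa_0X^{1/4},\nonumber\\
&&\frac w{w_0}=\frac r{r_0}=X^{3/4},\qquad X=\frac1{1-\frac43u_0\ell}.
\end{eqnarray}

The flow stops at the larger of the momenta $k$ and $1/\xi$. The initial detuning is a regular function of density, $r_0=w_0(\rho-\rho_c)$, where $\rho_c$ includes the nonuniversal shift of the threshold. With leading logarithmic accuracy the equation of state is then given by
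\begin{equation}\label{eos}
1-\epsilon=\frac{r_0}{g_d}\left\{1-\frac23u_0\ln\frac{\kappa_0\Lambda^2}{r_0}\right\}^{-3/4}.
\end{equation}
For $k\xi\gg1$ the spectrum is
\begin{equation}\label{spec}
E^2=v^2k_z^2+\frac{\rho\kappa_0}{m}k^4\left\{1-\frac43u_0\ln\frac\Lambda k\right\}^{-1/4}.
\end{equation}
Thus $\partial^2\mu/\partial\rho^2$ grows as $\kappa^3$ on approaching the threshold.

As a check, Eq.~(\ref{tri}) corresponds to the term $-(u/12w^2)\,r^3\ln r$ in the energy density. For $\kappa=1/4m\rho$ it equals $-m\rho^3r^3\ln r/12\pi^2v$. This is exactly the leading singular part of Eq.~(\ref{LHY}), with $r$ in place of $g-g_d$. The familiar imaginary part of Eq.~(\ref{LHY}) at $g<g_d$ is absent when the positive quantity $r$ is used, in agreement with Ref.~\cite{Zhang}.

The coupling grows in the infrared, and Eq.~(\ref{sol}) has a pole at $\ell=3/4u_0$. We show in Sec.~\ref{decay} that this pole is never approached.

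\subsection{Phonon damping}

To first order in $u$ the damping is $\Gamma=\rho k^2\,\Im\Pi/2mE$, where
\begin{eqnarray}\label{golden}
\Im\Pi&=&\frac{\pi w^2}{2}\int\frac{d^2q\,dq_z}{(2\pi)^3}\frac{\rho^2q^2q'^2}{4m^2E_1E_2}\nonumber\\
&&\times\{(1+N_1+N_2)\delta(E-E_1-E_2)\nonumber\\
&&+2(N_2-N_1)\delta(E-E_1+E_2)\}.
\end{eqnarray}
Here ${\bf q}'={\bf k}-{\bf q}$, and $E_{1,2}$ and $N_{1,2}$ are the energies and Bose factors of the two internal lines.

By Eq.~(\ref{E}), the integral over $q_z$ is a two-body phase-space integral in one dimension. Define
\[
\lambda(x_1,x_2,x_3)=\sum_ix_i^2-2\sum_{i<j}x_ix_j .
\]
In its allowed region each delta-function has two roots, at which
\[
E_1E_2\left|\frac{\partial(E_1\pm E_2)}{\partial q_z}\right|=\frac v2\sqrt{\lambda(M_k^2,M_q^2,M_{q'}^2)}.
\]
In the variables $x=q^2/k^2$ and $y=q'^2/k^2$ we have $d^2q=k^2dx\,dy/\sqrt{-\lambda(1,x,y)}$. The result is
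\begin{equation}\label{Gamma}
\Gamma=\frac u2\frac{bk^4}{E}F,\quad F=\int\frac{xy\,W\,dx\,dy}{\sqrt{-\lambda(1,x,y)}\sqrt{\mathcal D}},
\end{equation}
where the integral runs over $x,y>0$ with both radicands positive. With $\alpha=(k\xi)^{-2}$,
\begin{eqnarray}
&&\mathcal D=\lambda(1+\alpha,\,x^2+\alpha x,\,y^2+\alpha y),\nonumber\\
&&W=\frac14\sum_\pm\frac{\sinh\frac E{2T}}{\left|\sinh\frac{E_\pm}{2T}\sinh\frac{E-E_\pm}{2T}\right|},\\
&&E_\pm=\frac E2+\frac{E(x-y)(x+y+\alpha)\pm vk_z\sqrt{\mathcal D}}{2(1+\alpha)}.\nonumber
\end{eqnarray}
The region $M_k>M_q+M_{q'}$ describes Beliaev decay. The regions $|M_q-M_{q'}|>M_k$ describe Landau damping.

For $k\xi\ll1$ and $T\ll E_*$ the processes are almost collinear. Let $t=E_\pm/E$, so that $\sqrt x\simeq|t|$ and $\sqrt y\simeq|1-t|$, and let $\delta$ be the deviation from equality in the triangle inequality for $1$, $\sqrt x$, $\sqrt y$. Then $dx\,dy=4\sqrt{xy}\,dt\,d\delta$ and
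\[
-\lambda\simeq8\sqrt{xy}\,\delta,\qquad \mathcal D\simeq8\alpha^2\sqrt{xy}\,(\delta_0-\delta),
\]
with $\delta_0>0$ because $M_k$ is convex. The integral over $\delta$ equals $\pi$, and
\begin{equation}
F=\frac\pi{2\alpha}\int_{-\infty}^\infty dt\,t^2(1-t)^2W.
\end{equation}
The last integral is $1/30$ at $T=0$ and $\frac8{15}(\pi T/E)^4$ at $E\ll T$. These values give
\begin{equation}
\Gamma^B=\frac{\rho^2w^2k^6}{1920\pi m^2vrE},\qquad \Gamma^L=\left(\frac{2\pi T}E\right)^4\Gamma^B,
\end{equation}
which coincide with the $\epsilon\to1$ asymptotics of the Beliaev and Landau rates of Ref.~\cite{Pastukhov}. Those formulas therefore require $k\xi\ll1$ and $T\ll E_*$.

For $k\xi\gg1$ the decay is no longer collinear. At $T=0$ the integral $F$ tends to a constant, which is evaluated in the Appendix:
\begin{eqnarray}\label{F0}
&&F_0=\frac1{18}\left\{{\sf K}_3^2-\pi+\frac{\pi^2}{{\sf K}_3^2}\right\}=0.18204\ldots,\nonumber\\
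&&{\sf K}_3=\frac{3^{1/4}[\Gamma(1/3)]^3}{2^{7/3}\pi}=1.59814\ldots
\end{eqnarray}
In the last expression $\Gamma$ is Euler's function. The divergent $k^5$ law is thus replaced by
\begin{equation}\label{GammaC}
\frac\Gamma E=\frac{uF_0}2\frac{M_k^2}{E^2}.
\end{equation}
For transverse modes this ratio is $0.0910\,u$, and it depends on $k$ only through the running coupling.

In a dilute self-bound liquid $r$ is small but comparable to $\rho w$, and the cubic vertices of weight eight must be retained. They are $n(\nabla\varphi)^2/2m$ and $\frac12\kappa'n(\nabla n)^2$, where $\kappa'=\partial\kappa/\partial\rho$. The continuity equation gives the velocity $E{\bf k}n/\rho k^2$ for each external line. The factor $w$ under the integral (\ref{golden}) is then replaced by
\begin{equation}
w+\sum_{i<j}{\bf k}_i{\bf k}_j\left\{\frac{mE_iE_j}{\rho^2k_i^2k_j^2}-\kappa'\right\},
\end{equation}
where all three energies and momenta are taken as incoming. For collinear phonons of velocity $c$ this becomes $w+3mc^2/\rho^2$, the full amplitude of Ref.~\cite{Pastukhov}.

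\subsection{Isothermal compressibility}

The spectrum (\ref{E}) has the density of states
\begin{eqnarray}
\mathcal N(E)&=&\frac E{4\pi^2v}\int_{M_k<E}\frac{d(k^2)}{\sqrt{E^2-M_k^2}}\nonumber\\
&=&\frac{E}{4\pi^2v\sqrt b}\arctan\frac E{E_*}.
\end{eqnarray}
The thermal free energy is $f_T=T\int dE\,\mathcal N\ln(1-e^{-E/T})$. Since $\partial r/\partial\rho=w$, its most singular contribution to $(\partial\mu/\partial\rho)_T$ is $w^2\partial_r^2f_T$. This gives
\begin{eqnarray}\label{rT}
\frac{r(T)}{r}&=&1+uT\int_0^\infty dE\,\frac{E^2\ln(1-e^{-E/T})}{(E^2+E_*^2)^2}\nonumber\\
&=&1-\frac u{4\zeta}\frac{d}{d\zeta}\{\zeta J(\zeta)\},\qquad \zeta=\frac{E_*}{2\pi T}.
\end{eqnarray}
In the last step we used Binet's formula
\begin{eqnarray*}
J(\zeta)&\equiv&\ln\Gamma(\zeta)-(\zeta-\tfrac12)\ln\zeta+\zeta-\tfrac12\ln2\pi\\
&=&-\frac1\pi\int_0^\infty\frac{\zeta\ln(1-e^{-2\pi t})}{t^2+\zeta^2}\,dt .
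\end{eqnarray*}

The relative correction is $-\frac{\pi^4}{45}u(T/E_*)^4$ for $T\ll E_*$ and $-\frac\pi4u(T/E_*)\{\ln(T/E_*)-1\}$ for $T\gg E_*$. Our finite-temperature formulas apply as long as it is small. This range extends up to $T\sim E_*/[u\ln(1/u)]$, far beyond the phonon regime.

\section{Consequences for the condensate}

The field $\varphi$ enters Eq.~(\ref{S}) quadratically and couples linearly to $n$. Therefore, to all orders in $u$,
\begin{equation}
\langle\varphi\varphi\rangle=\frac m{\rho k^2}-\frac{m^2\omega^2}{\rho^2k^4}\langle nn\rangle .
\end{equation}
The infrared one-particle Green's function is $-\rho_0\langle\varphi\varphi\rangle$, where $\rho_0$ is the condensate density \cite{Pastukhov}. It thus shares the poles (\ref{boost}), and its static limit remains $-m\rho_0/\rho k^2$.

The leading relative thermal depletion is the thermal part of $\langle\varphi^2\rangle$ \cite{Pastukhov}. This is the momentum integral of $mE\,(e^{E/T}-1)^{-1}/\rho t$, with $t=k^2+k_z^2$. We keep $k_z^2$ in $t$ because it cuts off a logarithm at $t\simeq E^2/v^2$. At fixed $E$,
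\[
\int_{E^2/v^2}\frac{dt}t\frac{E}{\sqrt{E^2-\rho rt/m-bt^2}}\simeq\ln\frac{2v^2}{\sqrt{b(E^2+E_*^2)}},
\]
where the upper limit is the zero of the radicand. Hence
\begin{equation}
1-\frac{\rho_0(T)}{\rho_0(0)}\simeq\frac m{4\pi^2\rho v}\int_0^\infty\!\frac{E\,dE}{e^{E/T}-1}\ln\frac{2v^2}{\sqrt{b(E^2+E_*^2)}}.
\end{equation}
For $T\ll E_*$ this equals $(mT^2/24\rho v)\ln[12/(1-\epsilon)]$, in agreement with Ref.~\cite{Pastukhov}. For $T\gg E_*$ the divergence is cut off and the depletion becomes $(mT^2/24\rho v)\ln(v^2/\sqrt b\,T)$. The latter expression has logarithmic accuracy only, since density fluctuations add nonuniversal terms of order $T^2$.

\section{Decay of the uniform state}
\label{decay}

At $T=0$ a metastable state decays at a rate per unit volume proportional to $e^{-S_b}$, where $S_b$ is the action of the bounce \cite{Lifshitz,Coleman}. We integrate out $A_a$ and set ${\bf y}=\sqrt b\,(\tau,z/v)$ and $n=-\kappa\eta/w$. Then
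\begin{equation}
S=\frac1{16\pi^2u}\left\{\frac12Q+\frac1{2\xi^2}\int\eta^2-\frac16\int\eta^3\right\}.
\end{equation}
The integrals are over $d^2x\,d^2y$, and $Q=Q_x+Q_y$ with
\[
Q_x=\int(\nabla\eta)^2,\qquad Q_y=\int\left(\nabla_y|\nabla|^{-1}\eta\right)^2.
\]

The bounce action is the height of the lowest pass out of $\eta=0$. It is found by maximizing $S$ over the amplitude of $\eta$ and then minimizing over its shape. The first step gives
\[
\frac{(Q+\xi^{-2}\int\eta^2)^3}{24\pi^2u\,(\int\eta^3)^2}.
\]
The dilation $\eta\to\eta({\bf x}/R,{\bf y}/R^2)$ multiplies $Q$ by $R^4$ and the other two integrals by $R^6$. The term with $\xi$ therefore drops out for $R\ll\xi$, and
\begin{equation}\label{Sb}
S_b=\frac Cu,\qquad C=\frac1{24\pi^2}\inf_\eta\frac{Q^3}{(\int\eta^3)^2}.
\end{equation}
In the Appendix we prove that
\begin{equation}\label{bounds}
0.93<C<3 .
\end{equation}

By the lower bound, the barrier for long-wave nuclei stays of order $1/u$ as $\epsilon\to1$. This is a consequence of the dipolar forces. In an isotropic liquid the effective dimension is five, and the barrier vanishes as $r^{1/2}$ \cite{Lifshitz}.

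The upper bound determines how far the flow (\ref{sol}) can proceed. Consider nuclei with $1/\Lambda\ll R\ll\xi$ and $u_0\ln(\Lambda R)\ll1$. For them both the irrelevant vertices and the running of $u$ are negligible. With exponential accuracy the nucleation rate is therefore at least $e^{-C/u_0}$ in microscopic units.

A soft mode occupies the space-time volume $\xi^2v/E_*^2$, which grows as $e^{6\ell}$ with $\ell=\ln(\Lambda\xi)$. The uniform state is defined on this scale only if this volume is typically free of nuclei, that is, if $6\ell<C/u_0$. Together with Eqs.~(\ref{sol}) and (\ref{bounds}) this yields, for $u_0\to0$,
\begin{equation}\label{final}
\frac u{u_0}<\frac1{1-2C/9}<3,\qquad \ln\frac1{1-\epsilon}<\frac1{u_0}.
\end{equation}
The pole of Eq.~(\ref{sol}) lies at $\ln[1/(1-\epsilon)]=3/2u_0$, outside this range. The coupling thus remains weak wherever the uniform state exists, and the relative corrections to Eqs.~(\ref{eos}), (\ref{spec}) and (\ref{GammaC}) vanish with $u_0$.

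Nuclei of microscopic size are not described by Eq.~(\ref{S}). In a particular model their action may be smaller than $C/u_0$. This would stop the flow earlier and would not affect Eq.~(\ref{final}).

\section{Conclusions}

We have obtained the infrared theory of a uniform dipolar Bose system near its stability threshold. The long-wave vertices of Ref.~\cite{Pastukhov} must be supplemented there by the gradient coefficient $\kappa$, and all interaction effects are governed by one running coupling. An emergent boost symmetry fixes the dependence of the spectrum and damping on $k_z$ to all orders. We have found the logarithmic corrections to the equation of state and the spectrum, together with crossover formulas for the damping, compressibility and condensate depletion. Quantum nucleation terminates the uniform state while the coupling is still weak.

These results are obtained by power counting, the perturbative renormalization group and the semiclassical theory of decay. They assume $\kappa>0$, $w\neq0$ and $u_0\ll1$. The constant $C$ has been bounded but not calculated, and strongly correlated liquids with $u_0\sim1$ require a separate treatment.

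\section{Appendix}

{\it The constant $F_0$.} At $\alpha=0$ and $T=0$ we put $s=x+y$ and $d=x-y$ in Eq.~(\ref{Gamma}). Then
\[
F_0=\frac18\int\frac{(s^2-d^2)\,ds\,dd}{\sqrt{(2s-1-d^2)(1-d^2)(1-s^2)}},
\]
where $1/2<s<1$ and $d^2<2s-1$. The integral over $d$ is elliptic. With $s=1-t^2/2$ we find
\[
F_0=\frac14\int_0^1dt\,\frac{{\sf E}'(t)-t^2(1-t^2/4){\sf K}'(t)}{\sqrt{1-t^2/4}},
\]
where ${\sf K}'$ and ${\sf E}'$ are the complete elliptic integrals of modulus $\sqrt{1-t^2}$.

Let $a_j=(2j)!/(4^jj!^2)$. We expand the square root and use the moments
\[
\int_0^1t^{2j}{\sf K}'dt=\frac{\pi^2}4a_j^2,\qquad \int_0^1t^{2j}{\sf E}'dt=\frac{\pi^2}4a_ja_{j+1}.
\]
This gives $F_0=\frac{\pi^2}{16}\sum_{j\ge0}t_jR_j$, where
\[
t_j=\frac{a_j^3}{4^j},\qquad R_j=\frac{(2j+1)(4j^2+4j-1)}{4(j+1)^2(2j-1)}.
\]
From $t_{j+1}/t_j=(2j+1)^3/[32(j+1)^3]$ one verifies that
\begin{eqnarray*}
&&t_j\left(R_j-16j^2+\tfrac43j+\tfrac49\right)=t_{j+1}h_{j+1}-t_jh_j,\\
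&&h_j=\frac{8j(48j^2-20j-3)}{9(2j-1)}.
\end{eqnarray*}
Hence $\sum t_jR_j=16\sigma_2-\frac43\sigma_1-\frac49\sigma_0$, where $\sigma_l=\sum j^lt_j$.

Clausen's identity reads $\sum a_j^3z^j=[{}_2F_1(\frac14,\frac14;1;z)]^2$. The hypergeometric equation at $z=1/4$ then gives
\[
\sigma_2=\frac{\sigma_1^2}{2\sigma_0}+\frac{\sigma_1}6+\frac{\sigma_0}{24}.
\]
We also use the singular value $\sigma_0=4{\sf K}_3^2/\pi^2$ and Ramanujan's series $6\sigma_1+\sigma_0=4/\pi$ \cite{Borwein}. Therefore
\[
\sum_jt_jR_j=\frac{32}{9\pi^2\sigma_0}-\frac8{9\pi}+\frac{2\sigma_0}9,
\]
which is Eq.~(\ref{F0}).

{\it Upper bound on $C$.} Take the trial function
\[
\eta=h^{-5/2}(1-s)e^{-s},\quad h=\sqrt{1+y^2},\quad s=\frac{x^2}{4h}.
\]
Its Fourier transform in ${\bf x}$ is $4\pi h^{-1/2}k^2e^{-hk^2}$. Using $d^2y=2\pi h\,dh$ and $(\nabla_yh)^2=1-h^{-2}$, we obtain
\begin{eqnarray*}
&&Q_x=3\pi^2\int_1^\infty\frac{dh}{h^4}=\pi^2,\\
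&&Q_y=\frac{11\pi^2}2\int_1^\infty\frac{dh}{h^4}\left(1-\frac1{h^2}\right)=\frac{11\pi^2}{15},\\
&&\int\eta^3=\frac{32\pi^2}{27}\int_1^\infty\frac{dh}{h^{11/2}}=\frac{64\pi^2}{243}.
\end{eqnarray*}
A dilation of ${\bf y}$ multiplies $Q_x$ and $\int\eta^3$ by the same factor and leaves $Q_y$ unchanged. The optimal dilation turns the ratio in Eq.~(\ref{Sb}) into $\frac{27}4Q_x^2Q_y/(\int\eta^3)^2$. Thus
\[
C\le\frac{11\cdot3^{11}}{5\cdot2^{17}}=2.973\ldots
\]

{\it Lower bound on $C$.} The kernel inverse to the form $Q$ is the Fourier transform of $k^2/(p^2+k^4)$. The integration over ${\bf p}$ gives $k^2K_0(k^2y)/2\pi$. We insert $K_0(z)=\int_0^{\pi/2}e^{-z/\sin\theta}d\theta/\sin\theta$ and perform the Gaussian integral over ${\bf k}$. The kernel becomes
\begin{eqnarray*}
&&\mathcal G=\frac{\Psi(x^2/4y)}{8\pi^2y^2},\\
&&\Psi(\nu)=\int_0^{\pi/2}(1-\nu\sin\theta)e^{-\nu\sin\theta}\sin\theta\,d\theta .
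\end{eqnarray*}
Let a subscript $+$ denote the positive part, and let $I=\int_0^\infty\Psi_+^{3/2}d\nu$. Jensen's inequality for the probability measure $\sin\theta\,d\theta$ gives
\begin{eqnarray*}
I&\le&\frac\pi2\int_0^1(1-s)^{3/2}e^{-3s/2}ds\\
&=&\frac\pi2e^{-3/2}\sum_{j\ge0}\frac{(3/2)^j}{j!\,(j+5/2)}<0.4291 .
\end{eqnarray*}

Since $d^2x\,d^2y=8\pi^2y^2\,d\nu\,dy$, the set $\mathcal G>\gamma$ has volume $I\gamma^{-3/2}/(6\sqrt2\,\pi)$ for every $\gamma>0$. The symmetric decreasing rearrangement of $\mathcal G_+$ in $\mathbb R^4$ is therefore $c\,|{\bf Z}|^{-8/3}$, with $c^3=I^2/18\pi^6$.

The sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} in $\mathbb R^4$ states that
\[
\iint\frac{f({\bf Z})f({\bf Z}')}{|{\bf Z}-{\bf Z}'|^{8/3}}\le\frac9{10}(6\pi^4)^{1/3}\|f\|_{3/2}^2 .
\]
Combining it with the Riesz rearrangement inequality \cite{LiebLoss}, we have for all $f\ge0$
\[
\langle f,\mathcal Gf\rangle\le\langle f,\mathcal G_+f\rangle\le B\|f\|^2_{3/2},\quad B^3=\frac{243I^2}{1000\pi^2}.
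\]

We may assume $\int\eta^3>0$ and choose $f=\eta_+^2$. The Schwarz inequality gives
\[
\left(\int\eta_+^3\right)^2\le Q\,\langle f,\mathcal Gf\rangle\le BQ\left(\int\eta_+^3\right)^{4/3}.
\]
Hence $Q^3/(\int\eta^3)^2\ge B^{-3}$, and
\[
C\ge\frac{125}{729I^2}>0.93 .
\]

\begin{thebibliography}{99}

\bibitem{Chomaz} L.~Chomaz {\it et al.}, Rep. Prog. Phys. {\bf 86}, 026401 (2023).

\bibitem{Bigagli} N.~Bigagli {\it et al.}, Nature {\bf 631}, 289 (2024).

\bibitem{Schutzhold} R.~Sch\"utzhold, M.~Uhlmann, Y.~Xu, and U.~R.~Fischer, Int. J. Mod. Phys. B {\bf 20}, 3555 (2006).

\bibitem{Lima} A.~R.~P.~Lima and A.~Pelster, Phys. Rev. A {\bf 84}, 041604(R) (2011); {\bf 86}, 063609 (2012).

\bibitem{Pastukhov} V.~Pastukhov, {\it Infrared behavior of dipolar Bose systems at low temperatures}, arXiv:1606.03047.

\bibitem{Natu} S.~S.~Natu and R.~M.~Wilson, {\it Landau damping in a collisionless dipolar Bose gas}, arXiv:1310.6386.

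\bibitem{Zhang} F.~Zhang and L.~Yin, {\it Phonon stability of quantum droplets in dipolar Bose gases}, arXiv:2109.03599.

\bibitem{Ladovrechis} K.~Ladovrechis and F.~S.~Nogueira, {\it Interplay between contact and dipolar interactions in a homogeneous three-dimensional Bose gas}, arXiv:2612.26516.

\bibitem{Larkin} A.~I.~Larkin and D.~E.~Khmel'nitskii, Sov. Phys. JETP {\bf 29}, 1123 (1969).

\bibitem{An} X.~An, D.~Mesterh\'azy, and M.~A.~Stephanov, {\it On spinodal points and Lee-Yang edge singularities}, arXiv:1707.06447.

\bibitem{Macfarlane} A.~J.~Macfarlane and G.~Woo, Nucl. Phys. B {\bf 77}, 91 (1974).

\bibitem{McKane} A.~J.~McKane, Nucl. Phys. B {\bf 152}, 166 (1979).

\bibitem{Zacharias} M.~Zacharias, I.~Paul, and M.~Garst, Phys. Rev. Lett. {\bf 115}, 025703 (2015).

\bibitem{Chowdhury} S.~Dutta Chowdhury, L.~Radzihovsky, and L.~V.~Delacr\'etaz, {\it Quantum critical solids}, arXiv:2609.16147.

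\bibitem{Popov} V.~N.~Popov, {\it Functional Integrals and Collective Excitations} (Cambridge University Press, Cambridge, 1987).

\bibitem{Anselmi} D.~Anselmi and M.~Halat, Phys. Rev. D {\bf 76}, 125011 (2007).

\bibitem{Lifshitz} I.~M.~Lifshitz and Yu.~Kagan, Sov. Phys. JETP {\bf 35}, 206 (1972).

\bibitem{Coleman} S.~Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).

\bibitem{Borwein} J.~M.~Borwein and P.~B.~Borwein, {\it Pi and the AGM} (Wiley, New York, 1987).

\bibitem{Lieb} E.~H.~Lieb, Ann. Math. {\bf 118}, 349 (1983).

\bibitem{LiebLoss} E.~H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 3.7.

\end{thebibliography}

\end{document}
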